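\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Lc}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\title[A short proof of heat observability from measurable sets]{A Short Proof of Observability from Measurable Sets for Heat Equations with Bounded Space-Time Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

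\begin{abstract}
We give a short proof of the theorem of M.~Wang and C.~Zhang that a heat
equation with a bounded space--time potential on a bounded $C^2$ domain is
observable from every space--time set of positive measure. An elementary
inequality for the harmonic oscillator, integrated over centers and scales,
shows that the Gaussian frequency falls below $1/2$ at most points. At such
points the spectral gap bounds the solution from below. The argument also
proves their theorem on thick slices in $\R^n$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}

Fix $n\ge1$, $T>0$, and a bounded connected open set $\Omega\subset\R^n$ of
class $C^2$. We study energy solutions, that is, solutions in
$C([0,T];L^2(\Omega))\cap L^2(0,T;H^1_0(\Omega))$, of
\begin{equation}\label{eq-heat}
 \begin{cases}
  \partial_tu-\Delta u+a(x,t)u=0&\text{in }\Omega\times(0,T),\\
  u=0&\text{on }\partial\Omega\times(0,T),\\
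  u(\cdot,0)=u_0\in L^2(\Omega).
 \end{cases}
\end{equation}
The potential $a$ is real and measurable, with $\norm a_\infty\le M$.
Our purpose is to give a simpler proof of the following result of Wang and
Zhang \cite[Theorem~1.1]{WZ}.

\begin{theorem}\label{thm-bounded}
Given $d>0$, there is $C=C(\Omega,T,M,d)$ such that
\[
 \norm{u(T)}_{L^2(\Omega)}\le C\int_D|u(x,t)|\dd x\dd t
\]
for all solutions of \eqref{eq-heat} and all measurable
$D\subset\Omega\times(0,T)$ with $|D|\ge d$.
\end{theorem}

Estimates of this kind go back to \cite{AEWZ} when $a=0$ and to \cite{EMZ}
when the coefficients are analytic. Rough time-independent operators are
treated in \cite{BM,LBM} by means of the elliptic propagation of smallness
of \cite{LM}. For bounded potentials depending on time, \cite{PW,PWZ} allow
a measurable set of times but need an open set in space. Zhu \cite{XZ}
removed this restriction for $n=1$, and \cite{WZ} removed it in all
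dimensions.

Call a measurable set $\omega\subset\R^n$ $(\gamma,\ell)$-thick, where
$0<\gamma\le1$ and $\ell>0$, if $|\omega\cap Q|\ge\gamma|Q|$ for each
translate $Q$ of $[0,\ell]^n$. Denote by $D_t$ the slice of a space--time
set $D$ at time $t$. We also recover \cite[Theorem~1.2]{WZ}.

\begin{theorem}[Whole-space observability]\label{thm-whole}
Suppose that $D\subset\R^n\times(0,T)$ and $\A\subset(0,T)$ are measurable,
that $|\A|>0$, and that $D_t$ is $(\gamma,\ell)$-thick for almost every
$t\in\A$. There is $C=C(n,T,M,\gamma,\ell,|\A|)$ such that
\[
 \norm{u(T)}_{L^2(\R^n)}\le C\int_\A\norm{u(t)}_{L^2(D_t)}\dd t
\]
whenever $u$ is an energy solution of $\partial_tu-\Delta u+au=0$ in
$\R^n\times(0,T)$, with $a$ real and $\norm a_\infty\le M$.
\end{theorem}

For $a=0$ and a fixed observation set, thickness is necessary and
sufficient \cite{EV,WWZZ}. Bounded space--time potentials and sets
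containing equidistributed balls were considered in \cite{DWZ}.

\subsection{Main difficulties and proof strategy}

The solution need not be analytic, so an observation on a set without
interior does not directly control it on a ball. We bound $|u(x,t)|$ from
below at most points $x$ instead.

Consider the Gaussian frequency $N_x(r)$ of Poon \cite{Po}, centered at
$(x,t)$, at scale $r$. It is the mean of a harmonic oscillator in a rescaled
copy of $u$. Let $V_x(r)$ be the variance of the oscillator in this state,
and let $S_x(r)$ be the variance of position. We take three ideas from
\cite{WZ}. First, it suffices to prove an estimate at one time whose
logarithmic cost is subquadratic in the parameter $\Lambda$ of
\eqref{eq-Lambda}. Second, $r\partial_rN$ controls $V$. Third, $S$ is a
constant plus a divergence in $x$, and so can be averaged over centers.

In \cite{WZ} these quantities are linked by $N\le C(1+V)^2(1+S)$, which is
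deduced from local bounds for Hermite eigenfunctions. That inequality says
nothing once $N$ is bounded. The frequency is therefore lowered to a large
constant, by repeated halving on nested cubes. The proof there continues
with small-ball mass bounds, doubling on terminal cylinders, approximation
by caloric polynomials, and the Remez inequality.

The new ingredient here is the inequality
\begin{equation}\label{eq-intro}
 \min\{2N,1\}\le(2S-n)+C_n\frac{\sqrt V}{(1+N)^{1/6}},
\end{equation}
which follows from three integrations by parts. The term $2S-n$ is exactly
a divergence, with no constant left over, so \eqref{eq-intro} is useful for
small $N$ as well as for large $N$. Integrating it once in $x$ and $\log r$,
we find that $N_x(r)<1/2$ for most $x$, at some scale with
$\log(1/r)\le C\Lambda^{2/3}$. At that scale the ground state carries half
of the Gaussian mass, and its coefficient is close to $u(x,t)$. Each unit of
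$\log r$ costs at most a factor $\e^{C\Lambda}$ in mass. Hence
\[
 |u(x,t)|\ge\exp(-C\Lambda^{5/3})\norm{u(t)}_2
\]
outside a set of small measure. None of the steps listed in the previous
paragraph is needed. The exponent $5/3$ is weaker than the exponent $3/2$
in the corresponding intermediate estimate of \cite{WZ}, but any exponent
below $2$ gives the same two theorems.

Beyond textbook facts, Theorem~\ref{thm-bounded} uses one quoted result,
the interpolation inequality for \emph{open} sets of \cite{PWZ}, which is
also used in \cite{WZ}. Theorem~\ref{thm-whole} uses none.

\subsection{Notation}

The norm and inner product of $L^2$ in the space variable are denoted by
$\norm\cdot_2$ and $\langle\cdot,\cdot\rangle$. The heat kernel is
$G_\tau(z)=(4\pi\tau)^{-n/2}\e^{-|z|^2/(4\tau)}$.

Splitting $u$ into real and imaginary parts and multiplying by $\e^{-Mt}$
changes only the constants in the two theorems. From now on we therefore
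assume that
\[
 u\text{ is real},\qquad 0\le a\le2M.
\]
Then $h(t)=\norm{u(t)}_2$ is nonincreasing. We may also assume $h(T)>0$,
since otherwise there is nothing to prove. For $0\le s<t\le T$ we put
\begin{equation}\label{eq-Lambda}
 \Lambda=\Lambda_{s,t}=1+\frac1{t-s}+\log\frac{h(s)}{h(t)}.
\end{equation}
By standard parabolic regularity, $u$ is $H^1$ in time with values in
$L^2$, and $L^2$ in time with values in $H^2$, away from $t=0$. Duhamel's
formula gives
\begin{equation}\label{eq-smoothing}
 \norm{u(t)}_{H^1}\le C(T,M)\bigl(1+(t-s)^{-1/2}\bigr)\norm{u(s)}_2.
\end{equation}

\section{Reduction to an observation estimate at one time}

\subsection{Sublevel sets at one time and the choice of observation times}

The estimate at one time takes the form of a bound for sublevel sets. Its
proof occupies Section~\ref{sec-frequency}.

\begin{theorem}[Sublevel sets at one time]\label{thm-one-time}
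Given $m>0$, there is $C=C(\Omega,T,M,m)$ such that the solution of
\eqref{eq-heat} satisfies, for $0\le s<t\le T$,
\[
 \bigl|\bigl\{x\in\Omega:
 |u(x,t)|<\exp(-C\Lambda_{s,t}^{5/3})\norm{u(t)}_2\bigr\}\bigr|\le m.
\]
\end{theorem}

The next statement is a case of \cite[Proposition~2.2]{WZ}, which adapts the
telescoping method of \cite{Mi,PW}. We keep the weights used there, and
select one maximal term instead of summing a series.

\begin{proposition}\label{prop-time}
Let $h:[0,T]\to(0,\infty)$ be nonincreasing and define $\Lambda_{s,t}$ by
\eqref{eq-Lambda}. Let $\A\subset(0,T)$ have measure at least $\alpha>0$,
and let $I\ge0$ be measurable on $\A$. Assume that, for almost every
$t\in\A$,
\begin{equation}\label{eq-time}
 h(t)\le\exp(C_0\Lambda_{s,t}^{5/3})\,I(t)\qquad(0\le s<t).
\end{equation}
Then $h(T)\le C\int_\A I(t)\dd t$, with $C=C(C_0,\alpha)$.
\end{proposition}
\begin{proof}
Choose $t_1>t_2>\cdots$ in $(0,T]$ with $|\A\cap(0,t_k)|=\alpha k^{-1/5}$,
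and put $\A_k=\A\cap(t_{k+1},t_k)$. Then
$t_k-t_{k+1}\ge|\A_k|\ge c\,k^{-6/5}$ with $c=c(\alpha)>0$.

The positive sequence $\exp(-k^{11/5})h(t_k)$ tends to zero. Fix an index
$k$ at which it is largest. Comparison with the index $k+2$ gives
\[
 \log\frac{h(t_{k+2})}{h(t_k)}\le(k+2)^{11/5}-k^{11/5}\le Ck^{6/5}.
\]
For $t\in\A_k$ and $s=t_{k+2}$ we have $h(t)\ge h(t_k)$ and
$t-s\ge|\A_{k+1}|$, so $\Lambda_{s,t}\le Ck^{6/5}$. By \eqref{eq-time},
$h(t_k)\le\exp(Ck^2)I(t)$ almost everywhere on $\A_k$. We average over
$\A_k$ and compare with the index $1$:
\[
 h(T)\le h(t_1)\le\exp(1-k^{11/5})h(t_k)
 \le Ck^{6/5}\exp(Ck^2-k^{11/5})\int_\A I(t)\dd t.
\]
The factor in front of the integral is bounded independently of $k$.
\end{proof}

\subsection{Bounded-domain observability}

\begin{proof}[Proof of Theorem~\ref{thm-bounded} from Theorem~\ref{thm-one-time}]
Let $m=d/(4T)$ and $\A=\{t:|D_t|\ge2m\}$. Since
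$d\le2mT+|\Omega||\A|$, we have $|\A|\ge d/(2|\Omega|)$. For $t\in\A$ and
$s<t$, a part of $D_t$ of measure at least $m$ lies outside the sublevel set
in Theorem~\ref{thm-one-time}. Therefore
\[
 I(t):=\int_{D_t}|u(x,t)|\dd x\ge m\exp(-C\Lambda_{s,t}^{5/3})\,h(t).
\]
As $\Lambda_{s,t}\ge1$, this implies \eqref{eq-time} with
$C_0=C_0(\Omega,T,M,d)$, and Proposition~\ref{prop-time} applies.
\end{proof}

\section{Frequency reduction and observation at one time}\label{sec-frequency}

\subsection{An inequality for the harmonic oscillator}

On $L^2(\R^n)$, consider
\[
 \Lc=\tfrac12(-\Delta+|y|^2-n),\qquad
 \varphi(y)=\pi^{-n/4}\e^{-|y|^2/2}.
\]
This operator is self-adjoint and is diagonalized by the Hermite functions.
Its spectrum is $\{0,1,2,\dots\}$, and its kernel is spanned by the unit
vector $\varphi$. To a real nonzero $w\in\Dom(\Lc)$ we attach
\begin{equation}\label{eq-quantities}
 \begin{aligned}
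 N&=\frac{\langle\Lc w,w\rangle}{\norm w_2^2},&
 V&=\frac{\norm{(\Lc-N)w}_2^2}{\norm w_2^2},\\
 b&=\frac{\int y\,w^2\dd y}{\norm w_2^2},&\qquad
 S&=\frac{\int|y-b|^2w^2\dd y}{\norm w_2^2}.
 \end{aligned}
\end{equation}
Directly from the definitions,
\begin{equation}\label{eq-energy}
 2N+n=\frac{\norm{\nabla w}_2^2}{\norm w_2^2}+S+|b|^2.
\end{equation}

If $w$ is an eigenfunction, the classical Ehrenfest and virial identities
give $b=0$ and $2S-n=2N$. The next lemma is a stable form of this fact.

\begin{lemma}\label{lem-oscillator}
There is $C_n$, depending only on $n$, such that
\[
 \min\{2N,1\}\le2S-n+C_n\frac{\sqrt V}{(1+N)^{1/6}}
\]
for every real nonzero $w\in\Dom(\Lc)$.
\end{lemma}
\begin{proof}
The quantities \eqref{eq-quantities} are continuous in the graph norm of
$\Lc$. We may thus take $w$ to be a finite sum of Hermite functions with
$\norm w_2=1$. Write
\[
 E=2N+n,\qquad P=\norm{\nabla w}_2^2,\qquad z=y-b,\qquad
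 Z=(-\Delta+|y|^2-E)w,
\]
and set $v=\norm Z_2=2\sqrt V$ and $\eta=vE^{-1/6}$. Since $E\ge1+N$, it is
enough to prove
\begin{equation}\label{eq-goal}
 2S\ge\min\{E,n+1\}-C_n\eta.
\end{equation}
This is clear if $2S\ge n+1$ or $\eta\ge1$, so we assume $2S<n+1$ and
$\eta<1$.

Integration by parts gives
\begin{align}
 \langle Z,\partial_jw\rangle&=-b_j,\label{eq-m1}\\
 \langle Z,z\cdot\nabla w+\tfrac n2w\rangle&=P-S,\label{eq-m2}\\
 \langle Z,|z|^2w\rangle
 &=\norm{|z|\nabla w}_2^2+\norm{|z||y|w}_2^2-n-ES.\label{eq-m3}
\end{align}
In \eqref{eq-m2} we used $\int y\cdot z\,w^2\dd y=S$. Since
$|z|^2\le|z||y|+|b||z|$ and $|b|^2\le E$, the left side of \eqref{eq-m3} is
at most
\[
 v\norm{|z||y|w}_2+v\sqrt{ES}\le\norm{|z||y|w}_2^2+ES+\tfrac12v^2.
\]
Hence $\norm{|z|\nabla w}_2^2\le n+2ES+v^2/2\le(n+3)E$. As
$\langle Z,w\rangle=0$, identity \eqref{eq-m2} now gives
\[
 P-S\le v\sqrt{(n+3)E}=\sqrt{n+3}\;\eta E^{2/3}.
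\]
In particular $P\le C_nE^{2/3}$, and \eqref{eq-m1} gives
$|b|^2\le v^2P\le C_n\eta^2E$. By \eqref{eq-energy},
\[
 E-2S=(P-S)+|b|^2\le C_n\eta E.
\]
Together with $S\ge0$, this shows that
$2S\ge(1-C_n\eta)\min\{E,n+1\}$, which implies \eqref{eq-goal}.
\end{proof}

\subsection{Gaussian frequency and variance}\label{subsec-setting}

Fix an open cube $Q\subset\R^n$ of side $\ell$, a time $t$, a radius
$0<R\le1$, and a real function
\[
 f\in H^1(t-4R^2,t;L^2(\R^n))\cap L^2(t-4R^2,t;H^2(\R^n)).
\]
Such a function is continuous on $[t-4R^2,t]$ with values in $H^1(\R^n)$.
Put $g=(\partial_t-\Delta)f$. For $0<r\le2R$, define
\begin{equation}\label{eq-H}
 \begin{aligned}
 w_{x,r}(y)&=\varphi(y)f(x+2ry,t-r^2),\\
 H_x(r)&=\norm{w_{x,r}}_2^2=\int_{\R^n}f(\xi,t-r^2)^2G_{r^2}(\xi-x)\dd\xi.
 \end{aligned}
\end{equation}
In this subsection and the next we assume that, for every
$x\in\overline Q$, the function $H_x$ is positive on $(0,2R]$ and
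\begin{equation}\label{eq-source}
 \int_{\R^n}g(\xi,t-r^2)^2G_{r^2}(\xi-x)\dd\xi\le\frac{H_x(r)}{(8R^2)^2}
 \qquad\text{for almost every }r\in(0,2R).
\end{equation}

Let $N_x(r)$, $V_x(r)$, $b_x(r)$, $S_x(r)$ be the quantities
\eqref{eq-quantities} for $w=w_{x,r}$. They are defined for all
$x\in\overline Q$ whenever $f(t-r^2)\in H^2$, hence for almost every $r$.
The formula
\[
 N_x(r)=\frac{2r^2}{H_x(r)}
 \int_{\R^n}|\nabla f(\xi,t-r^2)|^2G_{r^2}(\xi-x)\dd\xi
\]
extends $N$ to a continuous function on $\overline Q\times(0,2R]$. The
computations in the next lemma are those of \cite{Po,EFV} and
\cite[Section~4.1]{WZ}.

\begin{lemma}\label{lem-identities}
Let $\kappa(r)=r^2/(4R^2)$ and $x\in\overline Q$. The functions $H_x$ and
$N_x$ are locally absolutely continuous on $(0,2R]$. For almost every $r$,
with $w=w_{x,r}$,
\begin{gather}
 r\partial_rw=\Lc w+F,\qquad\text{where }\norm F_2\le\kappa\norm w_2,
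                                                     \label{eq-flow}\\
 \bigl|r\partial_r\log\norm w_2-N\bigr|\le\kappa,\qquad
 r\partial_rN\ge V-\kappa^2,\label{eq-monotone}\\
 2S-n=2r\diver_xb.\label{eq-div}
\end{gather}
\end{lemma}
\begin{proof}
We have $\Lc(\varphi W)=\varphi\,(y\cdot\nabla W-\frac12\Delta W)$ for any
$W$. The chain rule therefore gives \eqref{eq-flow} with
$F=-2r^2\varphi(y)g(x+2ry,t-r^2)$, and the bound on $F$ is
\eqref{eq-source}.

Because $\varphi$ decays rapidly, $r\mapsto w_{x,r}$ is locally $H^1$ with
values in $L^2$ and locally $L^2$ with values in $\Dom(\Lc)$. Thus
$\norm w_2^2$ and $\langle\Lc w,w\rangle$ are locally absolutely continuous,
with derivatives $2\langle w,\partial_rw\rangle$ and
$2\langle\Lc w,\partial_rw\rangle$, as one sees by truncating the Hermite
expansion. Pairing \eqref{eq-flow} with $w$ gives the first part of
\eqref{eq-monotone}. The second part follows from
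\[
 r\partial_rN=\frac{2\langle(\Lc-N)w,\Lc w+F\rangle}{\norm w_2^2}
 \ge2V-2\kappa\sqrt V\ge V-\kappa^2.
\]

Finally, $b$ is the mean of $y=(\xi-x)/(2r)$ for the probability density
$f(\xi,t-r^2)^2G_{r^2}(\xi-x)/H_x(r)$, and it is smooth in $x$. The
$x_j$-derivative of the logarithm of this density is $(y_j-b_j)/r$. Hence
$\diver_xb=-n/(2r)+S/r$, which is \eqref{eq-div}.
\end{proof}

\subsection{From small frequency to a pointwise bound}

\begin{proposition}[Pointwise lower bound]\label{prop-pointwise}
In the setting of Subsection~\ref{subsec-setting}, suppose that
$\lambda\ge1$ and
\begin{equation}\label{eq-doubling}
 H_x(2R)\le\e^\lambda H_x(R)\qquad(x\in\overline Q).
\end{equation}
Given $\varepsilon>0$, there is $C=C(n,\ell,\varepsilon)$ such that
\[
 f(x,t)^2\ge\exp(-C\lambda^{5/3})H_x(R)
\]
for all $x\in Q$ outside a set of measure at most $\varepsilon|Q|$.
\end{proposition}
\begin{proof}
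We will use the values
\[
 \int_0^R\kappa\,\frac{\mathrm dr}r=\frac18,\qquad
 \int_0^{2R}\kappa\,\frac{\mathrm dr}r=\frac12,\qquad
 \int_0^{2R}\kappa^2\,\frac{\mathrm dr}r=\frac14.
\]

\noindent\emph{Step 1. We bound the frequency and the total variance.}

Let $x\in\overline Q$. By \eqref{eq-monotone},
$N_x(r)\le N_x(\sigma)+1/4$ for $r\le\sigma\le2R$. For $r\le R$,
\eqref{eq-monotone} and \eqref{eq-doubling} then give
\[
 \bigl(N_x(r)-\tfrac14\bigr)\log2
 \le\int_R^{2R}N_x(\sigma)\,\frac{\mathrm d\sigma}\sigma
 \le\frac\lambda2+\frac12\le\lambda.
\]
Thus $N_x\le2\lambda$ on $(0,R]$. Dividing the second inequality of
\eqref{eq-monotone} by $(1+N)^{1/3}$ and integrating, we get
\begin{equation}\label{eq-budget}
 \int_0^R\frac{V_x}{(1+N_x)^{1/3}}\,\frac{\mathrm dr}r
 \le\frac32(1+2\lambda)^{2/3}+\frac14\le4\lambda^{2/3}.
\end{equation}

\noindent\emph{Step 2. We show that the frequency falls below $1/2$ at most centers.}

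For $K\ge1$ to be chosen, let
\[
 L=K\lambda^{2/3},\qquad J=[\e^{-L}R,R],\qquad
 \mathcal B=\{x\in Q:N_x(r)\ge\tfrac12\text{ for all }r\in J\}.
\]
We integrate the inequality of Lemma~\ref{lem-oscillator} over $Q\times J$
against $\mathrm dx\,\mathrm dr/r$. Its left side is nonnegative and equals
$1$ on $\mathcal B\times J$. For the term $2S-n$ we use \eqref{eq-div}, the
divergence theorem, and the bound $|b|^2\le4\lambda+n$, which follows from
\eqref{eq-energy}. For the last term we use Cauchy--Schwarz in $r$ and
\eqref{eq-budget}. The result is
\[
 L|\mathcal B|\le2R\,|\partial Q|\sqrt{4\lambda+n}
                 +2C_n|Q|\sqrt{L\lambda^{2/3}}.
\]
Since $R\le1$ and $\lambda^{1/2}\le\lambda^{2/3}$, it follows that
$|\mathcal B|\le C(n,\ell)K^{-1/2}|Q|$. We fix $K=K(n,\ell,\varepsilon)$ so
that $|\mathcal B|\le\varepsilon|Q|$.

\noindent\emph{Step 3. We compare $f(x,t)$ with the ground-state coefficient.}

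Set
\[
 p_x(\sigma)=\langle w_{x,\sigma},\varphi\rangle
            =\bigl(G_{\sigma^2}*f(t-\sigma^2)\bigr)(x).
\]
As $\sigma\to0$, this function of $x$ tends to $f(t)$ in $L^2(\R^n)$, and so
almost everywhere along a sequence. Take a point
$x\in Q\setminus\mathcal B$ at which this convergence holds, and take
$r\in J$ with $N_x(r)<1/2$. Since $\Lc\ge1$ on the orthogonal complement of
$\varphi$,
\[
 p_x(r)^2\ge(1-N_x(r))\norm{w_{x,r}}_2^2\ge\tfrac12\norm{w_{x,r}}_2^2.
\]
By \eqref{eq-monotone} and $N\ge0$, we have
$\norm{w_{x,\sigma}}_2\le\e^{1/8}\norm{w_{x,r}}_2$ for $\sigma\le r$. By
\eqref{eq-flow} and $\Lc\varphi=0$, we have
$\sigma p_x'(\sigma)=\langle F,\varphi\rangle$. Therefore
\[
 |p_x(r)-f(x,t)|\le\int_0^r\kappa(\sigma)\norm{w_{x,\sigma}}_2
                     \,\frac{\mathrm d\sigma}\sigma
 \le\frac{\e^{1/8}}8\norm{w_{x,r}}_2.
\]
As $2^{-1/2}-\e^{1/8}/8>1/2$, we conclude that $f(x,t)^2\ge H_x(r)/4$.
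Finally, we integrate the first inequality of \eqref{eq-monotone} over
$[r,R]$, where $N_x\le2\lambda$, and obtain
\[
 H_x(r)\ge\exp(-4\lambda L-\tfrac14)H_x(R)
        =\exp(-4K\lambda^{5/3}-\tfrac14)H_x(R).\qedhere
\]
\end{proof}

\subsection{Proof of the estimate at one time}

We use the following result of Phung, Wang and Zhang \cite[Lemma~5]{PWZ}.
For each nonempty open set $\omega\subset\Omega$ there are $C>0$ and
$0<\theta<1$, depending only on $\Omega,\omega,T,M$, such that solutions of
\eqref{eq-heat} satisfy
\begin{equation}\label{eq-PWZ}
 \norm{u(q)}_2\le\e^{C(1+1/(q-s))}\norm{u(s)}_2^{1-\theta}
                  \norm{u(q)}_{L^2(\omega)}^\theta
 \qquad(0\le s<q\le T).
\end{equation}
The cutoff argument below is the usual one, as in \cite{EFV,PWZ,WZ}.

\begin{proof}[Proof of Theorem~\ref{thm-one-time}]
Consider open cubes $Q\subset\Omega$ whose diameter $\rho$ satisfies
$2\rho<\dist(Q,\partial\Omega)$. Finitely many of them, chosen in terms of
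$\Omega$ and $m$, cover $\Omega$ up to a set of measure at most $m/2$. It
therefore suffices to show, for one such $Q$ and any $\varepsilon>0$, that
\begin{equation}\label{eq-local}
 |u(x,t)|\ge\exp(-C\Lambda^{5/3})\norm{u(t)}_2
\end{equation}
on $Q$ outside a set of measure at most $\varepsilon|Q|$, with
$C=C(\Omega,T,M,Q,\varepsilon)$.

Normalize $\norm{u(t)}_2=1$. Choose $\chi\in C_c^\infty(\Omega)$ with
$0\le\chi\le1$ and $\chi=1$ within distance $2\rho$ of $Q$. Let $f=\chi u$,
extended by zero. Then
\[
 g=-af-\psi,\qquad\psi=2\nabla\chi\cdot\nabla u+u\Delta\chi.
\]
Let $R=c\Lambda^{-1/2}$, with $0<c\le1/4$ to be fixed. For
$q\in[t-4R^2,t]$ we have $q-s\ge(t-s)/2$ and
$1\le\norm{u(q)}_2\le\norm{u(s)}_2\le\e^\Lambda$. By \eqref{eq-PWZ} with
$\omega=Q$ and by \eqref{eq-smoothing}, there is $C_1\ge1$, independent of
$c$, such that
\[
 \norm{u(q)}_{L^2(Q)}^2\ge\e^{-C_1\Lambda},\qquad
 \norm{f(q)}_2^2+\norm{\psi(q)}_2^2\le\e^{C_1\Lambda}.
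\]
For $x\in\overline Q$ we have $|\xi-x|\le\rho$ on $Q$, and
$|\xi-x|\ge2\rho$ wherever $\psi\ne0$. Hence, for $0<r\le2R$,
\begin{equation}\label{eq-two-sided}
 \exp\Bigl(-C_1\Lambda-\frac{\rho^2}{4r^2}\Bigr)
 \le(4\pi r^2)^{n/2}H_x(r)\le\e^{C_1\Lambda},
\end{equation}
and
\[
 \frac1{H_x(r)}\int_{\R^n}\psi(\xi,t-r^2)^2G_{r^2}(\xi-x)\dd\xi
 \le\exp\Bigl(2C_1\Lambda-\frac{3\rho^2}{4r^2}\Bigr).
\]
We fix $c$ so small that $3\rho^2/(16c^2)\ge2C_1$ and
$8M^2+2\le(8c^2)^{-2}$. The last exponential is then at most $1$, and
\eqref{eq-source} follows from $g^2\le8M^2f^2+2\psi^2$.

Since $R^{-2}=\Lambda/c^2$ and $4\pi R^2<1$, the bounds
\eqref{eq-two-sided} give $H_x(R)\ge\e^{-C\Lambda}$ and
\eqref{eq-doubling} with $\lambda=C\Lambda$. As $f=u$ on $Q$,
Proposition~\ref{prop-pointwise} yields \eqref{eq-local}.
\end{proof}

\section{The whole space: thick slices}

On $\R^n$ we can take $f=u$, with no cutoff. As in \cite{WZ}, we keep only
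the cubes on which the energy ratio is controlled, a device familiar from
\cite{Ko}. On these cubes, \eqref{eq-doubling} follows from the Euclidean
case of the Harnack inequality of F.-Y.~Wang \cite{Wa}, whose short proof
we include.

\begin{proposition}\label{prop-whole}
Let $u$ be a solution on $\R^n$ and let $\omega$ be $(\gamma,\ell)$-thick.
There is $C=C(n,M,\gamma,\ell)$ such that
\[
 \norm{u(t)}_2\le\exp(C\Lambda_{s,t}^{5/3})\norm{u(t)}_{L^2(\omega)}
 \qquad(0\le s<t\le T).
\]
\end{proposition}
\begin{proof}
Normalize $\norm{u(t)}_2=1$. Let $R=c\Lambda^{-1/2}$, where $0<c\le1/4$ and
$16Mc^2\le1$, so that $9R^2<t-s$. Define $H_x(r)$ by \eqref{eq-H} with
$f=u$ for $0<r\le3R$, and put $H_x(0)=u(x,t)^2$. For $r>0$ we have
$H_x(r)>0$, because $u(t-r^2)\ne0$. Since $g=-au$, condition
\eqref{eq-source} holds at every $x$.

\noindent\emph{Step 1. We compare different centers.}

Let $0\le r<\sigma\le3R$ and $\tau=\sigma^2-r^2$. Since $a\ge0$, the
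comparison principle gives $|u(t-r^2)|\le G_\tau*|u(t-\sigma^2)|$. For
$z\in\R^n$ we have
$\int G_\tau(y)^2G_\tau(y+z)^{-1}\dd y=\e^{|z|^2/(2\tau)}$. By
Cauchy--Schwarz, for almost every $\xi$ and all $z$,
\[
 u(\xi,t-r^2)^2\le\e^{|z|^2/(2\tau)}
                  \bigl(G_\tau*u(t-\sigma^2)^2\bigr)(\xi+z).
\]
If $r>0$, we convolve this inequality with $G_{r^2}$. In either case,
\begin{equation}\label{eq-harnack}
 H_x(r)\le\exp\Bigl(\frac{|x-x'|^2}{2(\sigma^2-r^2)}\Bigr)H_{x'}(\sigma)
\end{equation}
for all $x'$ and all $x$ (almost all $x$ if $r=0$).

\noindent\emph{Step 2. We select cubes and sum.}

Tile $\R^n$, up to a null set, by open cubes $Q_k$ of side $\ell$, and put
\[
 A_k=\int_{Q_k}H_x(0)\dd x,\qquad B_k=\int_{Q_k}H_x(3R)\dd x.
\]
Then $\sum_kA_k=1$ and $\sum_kB_k=\norm{u(t-9R^2)}_2^2\le\e^{2\Lambda}$.
Call $k$ good if $B_k\le2\e^{2\Lambda}A_k$. The other indices contribute at
most $1/2$ to $\sum_kA_k$.

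We apply \eqref{eq-harnack} with $(r,\sigma)=(0,R)$ and with
$(r,\sigma)=(2R,3R)$, and average one of the two centers over $Q_k$. For
$x\in\overline{Q_k}$ this gives
\[
 H_x(R)\ge\e^{-C\Lambda}\ell^{-n}A_k,\qquad
 H_x(2R)\le\e^{C\Lambda}\ell^{-n}B_k.
\]
If $k$ is good, \eqref{eq-doubling} therefore holds on $\overline{Q_k}$ with
$\lambda=C\Lambda$. By Proposition~\ref{prop-pointwise} with
$\varepsilon=\gamma/2$, we have
$u(x,t)^2\ge\exp(-C\Lambda^{5/3})\ell^{-n}A_k$ on a subset of
$\omega\cap Q_k$ of measure at least $\gamma\ell^n/2$. Summing over the good
indices, we obtain
\[
 \norm{u(t)}_{L^2(\omega)}^2\ge\frac\gamma4\exp(-C\Lambda^{5/3}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-whole}]
Proposition~\ref{prop-whole} with $\omega=D_t$ gives \eqref{eq-time} for
$I(t)=\norm{u(t)}_{L^2(D_t)}$ and almost every $t\in\A$. The theorem follows
from Proposition~\ref{prop-time} with $\alpha=|\A|$.
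\end{proof}

\end{document}
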